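\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tw}{tw}
\newcommand{\ES}{\textsc{EdgeSub}}
\newcommand{\MW}[1]{\mathsf{Mod}_{#1}\mathsf{W[1]}}
\newcommand{\fr}{\mathbin{\sharp}}
\newcommand{\Z}{\mathbb{Z}}

\title{Parameterized Modular Counting and Orbits of Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curticapean, Dell and Marx (STOC 17) determined the parameterized complexity of every linear combination of subgraph counts by expanding it into homomorphism counts. Modulo a prime this expansion is undefined, and the lack of a substitute has been a main obstacle in modular pattern counting. We give a substitute for every modulus $m$: the numbers of \emph{orbits} of homomorphisms under the automorphisms of the pattern. A class of linear combinations is fixed-parameter tractable modulo $m$ if the patterns with non-zero coefficient in this basis have bounded treewidth. Otherwise it is $\MW{p}$-hard for a prime $p$ dividing $m$. In particular, counting $k$-edge subgraphs with a property $\Phi$ obeys a dichotomy for every computable $\Phi$ and every modulus.

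We then make the dichotomy explicit for hereditary properties. Modulo an odd prime, the problem is hard unless $\Phi$ is trivially true or has bounded matching number. Modulo $2$, exactly three non-trivial hereditary properties closed under disjoint union escape hardness: being a matching, being a forest, and having no cycle of length at least $4$. For the last two we give polynomial-time algorithms. Counting bipartite subgraphs modulo $2$ is hard, which answers a question of Peyerimhoff, Roth, Schmitt, Stix and Vdovina.
\end{abstract}

\section{Introduction}

We consider the problem of counting small patterns in a large graph modulo a fixed integer. Let $\sub(H,G)$ be the number of subgraphs of $G$ isomorphic to $H$. A \emph{motif parameter} is a finite linear combination
\[ f=\sum_H c_H\cdot\sub(H,\star),\qquad c_H\in\Z . \]
The numbers of copies, of induced copies and of homomorphisms of a fixed pattern are motif parameters. So is the number of $k$-edge subgraphs satisfying a graph property $\Phi$, whose computation is the problem $\#\ES(\Phi)$.

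For exact counting, one theorem covers all of these problems. Curticapean, Dell and Marx~\cite{CDM} write $f$ as a rational combination of homomorphism counts $\hom(F,\star)$ and show that its complexity is governed by the largest treewidth of a graph $F$ that occurs. For modular counting no such theorem was available, because the coefficients have denominators. Peyerimhoff, Roth, Schmitt, Stix and Vdovina~\cite{PRSSV} observed that this cannot be avoided: for even $k$, the parity of the number of $k$-cycles is not an $\mathbb F_2$-linear combination of homomorphism counts. Both Curticapean, Dell and Husfeldt~\cite{CDH} and Goldberg and Roth~\cite{GR} point to the failure of the homomorphism expansion as an obstacle. Accordingly, the known modular results treat one problem at a time, for example homomorphisms~\cite{PRSSV}, matchings and paths~\cite{CDH}, trees and hereditary pattern classes modulo $2$~\cite{GR}, and induced subgraphs with edge-monotone properties~\cite{DMW}.

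We prove the general theorem. The group $\Aut(F)$ acts on the homomorphisms from $F$ to $G$; let $\orb(F,G)$ be the number of orbits. Every motif parameter has a unique expansion
\[ f=\sum_F b_F\cdot\orb(F,\star),\qquad b_F\in\Z \]
(Lemma~\ref{lem:basis}). For $m\ge2$ we define the \emph{width of $f$ modulo $m$} as
\[ w_m(f)=\max\{\tw(F) : b_F\not\equiv0 \bmod m\}, \]
where $\tw$ is treewidth and the maximum of the empty set is $0$. For a class $\mathcal F$ of motif parameters, the problem $\#_m\textsc{Motif}(\mathcal F)$ asks for $f(G)\bmod m$, given $f\in\mathcal F$ and a graph $G$. The parameter is the length of the description of $f$.

\begin{theorem}\label{thm:main}
Let $m\ge2$ and let $\mathcal F$ be a recursively enumerable class of motif parameters. The problem $\#_m\textsc{Motif}(\mathcal F)$ can be solved in time $h(f)\cdot|V(G)|^{w_m(f)+O(1)}$ for a computable function $h$. In particular, it is fixed-parameter tractable if $w_m$ is bounded on $\mathcal F$. Otherwise it is $\MW{p}$-hard for some prime $p$ dividing $m$.
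\end{theorem}

Thus counting subgraphs, induced subgraphs, or $k$-edge subgraphs with an arbitrary computable property is always either tractable or hard modulo $m$. The reduction is also tight: an algorithm for $f$ modulo $m$ yields one with the same exponent for counting colour-prescribed homomorphisms, modulo a prime, from a graph of treewidth $w_m(f)$ (Proposition~\ref{prop:extract}). Moreover, the tractable cases have a single explanation.

\begin{theorem}\label{thm:lift}
We have $w_m(f)\le t$ if and only if $f$ is congruent modulo $m$ to an integer-valued function that is a rational linear combination of homomorphism counts from graphs of treewidth at most $t$.
\end{theorem}

In other words, unless counting $k$-cliques modulo a prime is fixed-parameter tractable, a pattern count is easy modulo $m$ only if it is congruent to one that is easy over the integers.

As in exact counting, it takes further work to decide which side of the dichotomy a given problem is on. We carry this out for $\#_p\ES(\Phi)$, the problem of counting $k$-edge subgraphs satisfying $\Phi$ modulo a prime $p$. A property is \emph{hereditary} if it is closed under deleting vertices. It has \emph{bounded matching number} if the matchings in the graphs satisfying it have bounded size. In~\cite{PRSSV}, the problem was classified for $p=3$ and minor-closed properties with a forbidden minor of degree at most $2$, and shown to be hard for forests and all odd $p$. We treat all hereditary properties and all odd primes.

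\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime and let $\Phi$ be a computable hereditary property. If $\Phi$ is trivially true or has bounded matching number, then $\#_p\ES(\Phi)$ is fixed-parameter tractable. Otherwise it is $\MW{p}$-hard.
\end{theorem}

The case $p=2$ was posed as the next step in~\cite{PRSSV}. Matchings are known to be easy modulo $2$~\cite{CDH}, and it turns out that there are further easy cases. A \emph{triangular cactus} is a graph, not necessarily connected, without a cycle of length at least $4$. Equivalently, each of its blocks has at most three vertices.

\begin{theorem}\label{thm:algo}
The number of $k$-edge forests and the number of $k$-edge triangular cacti in a graph can be computed modulo $2$ in polynomial time. Both motif parameters have width at most $2$ modulo $2$.
\end{theorem}

Call a property \emph{additive} if it is closed under disjoint union. For additive hereditary properties the list of easy cases is now complete.

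\begin{theorem}\label{thm:two}
Let $\Phi$ be a computable, additive and hereditary property that holds for $K_2$. If the graphs satisfying $\Phi$ are precisely the matchings, the forests, the triangular cacti, or all graphs, then $\#_2\ES(\Phi)$ can be solved in polynomial time. Otherwise it is $\MW{2}$-hard.
\end{theorem}

In particular, counting bipartite $k$-edge subgraphs is hard modulo every prime. It was asked in~\cite{PRSSV} whether this problem might be fixed-parameter tractable modulo $2$. Forests and matroid bases, which are both hard modulo odd primes~\cite{PRSSV}, behave differently modulo $2$: forests are easy, while bases remain hard (Corollary~\ref{cor:bases}).

None of our results uses the Exponential Time Hypothesis, which recent preprints refute (see~\cite{SH}).

\subsection*{Technical Overview}

\paragraph{The orbit basis.}
By Burnside's lemma, $\orb(F,\star)$ is an average of homomorphism counts from quotients of $F$ by automorphisms. Such quotients do not increase treewidth, which gives the algorithm.

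For hardness we must isolate one term of the expansion without dividing by $p$. We choose a term $F$ of maximum treewidth and colour the host graphs by $F$. A coloured version of the modular Lov\'asz lemma of~\cite{PRSSV} shows that a pattern which cannot be distinguished from $F$ modulo $p$ is either $F$ itself, or has more vertices and at least the same treewidth. If $F$ is chosen as large as possible, the second case does not occur. A product of distinguishing graphs then annihilates all other terms exactly, and the factor $|\Aut(F)|$ in the denominator cancels. The use of graph products to isolate a term comes from~\cite{CDM}. The separation step is analogous to Dress's description of the primes of the Burnside ring~\cite{Dress}.

\paragraph{Hereditary properties.}
The coefficient of a $k$-edge graph is the \emph{indicator} of~\cite{RSW,PRSSV}, a signed sum over the ways of splitting its vertices. As in those papers and in~\cite{DRSW}, we let a $p$-group act, so that only the invariant splittings matter. However, we do not evaluate the indicator on a fixed family of expanders. We assume instead that it vanishes on all graphs of large treewidth. Then every symmetric graph violating $\Phi$ has an invariant splitting of small treewidth that still violates $\Phi$. Suitable symmetric graphs lead from an arbitrary forbidden graph to a bipartite one, and from there to a forest. For odd $p$ this gives a contradiction. For $p=2$, dihedral groups leave long cycles behind. These account for the additional tractable cases, which we identify by gluing gadgets along a torus.

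\subsection*{Conclusion and Open Questions}

Theorem~\ref{thm:main} gives a dichotomy for all motif parameters, but its criterion is stated in terms of coefficients. For hereditary properties that are not additive, we do not have an explicit list of the tractable cases modulo $2$. We also leave open the complexity of counting forests and triangular cacti modulo $4$.

\section{Preliminaries}

\subsection{Graphs and Homomorphisms}

Graphs are finite and simple, and $+$ denotes disjoint union. A \emph{wedge} is a path with two edges, and the \emph{diamond} is $K_4$ minus an edge. For a partition $\rho$ of $V(H)$, the quotient $H/\rho$ identifies the vertices of each block. For $\alpha\in\Aut(H)$, we write $H/\alpha$ for the quotient by the orbits of $\alpha$. Quotients may have loops. In that case they have no homomorphism to any graph, and the loops are ignored when measuring treewidth.

The functions $\hom(H,\star)$ are linearly independent over $\mathbb Q$, and
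\begin{equation}\label{eq:lovasz}
\sub(H,\star)=\frac1{|\Aut(H)|}\sum_\rho\ \prod_{B\in\rho}(-1)^{|B|-1}(|B|-1)!\cdot\hom(H/\rho,\star),
\end{equation}
see~\cite[Chapter 5]{Lovasz}. If graphs are ordered by their number of vertices plus edges, the matrix $(\sub(H,G))$ is unitriangular. Hence an integer-valued rational combination of subgraph counts has integer coefficients. Likewise, a motif parameter vanishes modulo $m$ only if all its coefficients do.

An \emph{$F$-coloured graph} is a graph together with a homomorphism to $F$. We write $\hom_F(A,B)$ for the number of colour-preserving homomorphisms, and we colour $F$ by the identity. So $\hom_F(F,G)$ counts the \emph{colour-prescribed} homomorphisms from $F$ to $G$. The product $A\times B$ of two $F$-coloured graphs has as vertices the pairs of vertices of equal colour. Two pairs are adjacent if they are adjacent in both coordinates. We have
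\begin{equation}\label{eq:product}
\begin{gathered}
\hom_F(C,A\times B)=\hom_F(C,A)\hom_F(C,B),\qquad \hom_F(C,F)=1,\\
\hom(H,B)=\sum_{c\in\Hom(H,F)}\hom_F((H,c),B).
\end{gathered}
\end{equation}

\subsection{Parameterized Complexity}

A problem is $\MW{p}$-\emph{hard} if counting $k$-cliques modulo $p$ reduces to it by a parameterized Turing reduction. We use two known results.

\begin{fact}[\cite{DST}]\label{fact:dp}
The number $\hom(F,G)$ can be computed in time $h(F)\cdot|V(G)|^{\tw(F)+O(1)}$ for a computable function $h$.
\end{fact}

\begin{fact}[{\cite[Section 2.2]{PRSSV}, \cite{CDH}}]\label{fact:hard}
Let $p$ be a prime and let $\mathcal H$ be a recursively enumerable class of graphs of unbounded treewidth. Computing $\hom_F(F,G)\bmod p$, given $F\in\mathcal H$ and an $F$-coloured graph $G$, is $\MW p$-hard when parameterized by $|F|$.
\end{fact}

A $k$-edge subgraph is a set of $k$ edges together with their ends. Thus $\#_m\ES(\Phi)$ is the problem of evaluating
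\[ f_{\Phi,k}=\sum_H\Phi(H)\sub(H,\star) \]
modulo $m$, parameterized by $k$. Here $\Phi(H)\in\{0,1\}$, and $H$ ranges over the graphs with $k$ edges and no isolated vertices.

\subsection{Fractured Graphs}

Let $F$ have no isolated vertices. Following~\cite{RSW}, a \emph{fracture} $\sigma$ of $F$ consists of a partition $\sigma_v$ of the edges at $v$, for each vertex $v$. The graph $F\fr\sigma$ is obtained by splitting each $v$ into one \emph{piece} per block of $\sigma_v$. Fractures are ordered by refinement, with top element $\top$. The fractures of $F\fr\sigma$ correspond to the fractures $\tau\le\sigma$. The M\"obius function of this lattice satisfies
\[ \mu(\sigma):=\mu(\sigma,\top)=\prod_v(-1)^{|\sigma_v|-1}(|\sigma_v|-1)!\,. \]
We say that $\sigma$ \emph{fixes} $R\subseteq V(F)$ if it splits no vertex of $R$, and we set
\[ a_R(\Phi,F)=\sum_{\sigma\text{ fixes }R}\mu(\sigma)\,\Phi(F\fr\sigma). \]
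The \emph{indicator} is $a(\Phi,F)=a_\emptyset(\Phi,F)$. The lattice is a product over the vertices, so M\"obius inversion gives
\begin{align}
\Phi(F\fr\sigma)&=\sum_{\tau\le\sigma,\ \tau\text{ fixes }R}a_R(\Phi,F\fr\tau)\qquad\text{if $\sigma$ fixes $R$},\label{eq:inv}\\
a_R(\Phi,F)&=\sum_{\tau\text{ fixes }V(F)\setminus R}a(\Phi,F\fr\tau).\label{eq:partial}
\end{align}
Suppose that a $p$-group acts on $F$ and preserves $R$ and $\sigma$. It permutes the terms of the sum defining $a_R$ and of the sum in~\eqref{eq:inv}, and its non-trivial orbits have size divisible by $p$. Modulo $p$, both sums may therefore be restricted to \emph{invariant} fractures. We use this throughout.

\subsection{Coset Graphs}

The \emph{coset graph} of subgroups $B_1,\dots,B_r$ of a group $\Gamma$ is the bipartite graph that joins each $\gamma\in\Gamma$ to the $r$ cosets $\gamma B_i$.

\begin{lemma}\label{lem:coset}
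Let $B_1,\dots,B_r$ be cyclic $p$-groups and let $t,g\ge3$. There is a finite $p$-group $\Gamma$ containing all $B_i$ with the following property. For any set $S$ of at least two indices and any non-trivial subgroups $B_i'\le B_i$, $i\in S$, the coset graph of the $B_i'$ has girth at least $g$, and
\begin{enumerate}
\item if $|S|=2$ and both subgroups have order $2$, it is a union of cycles whose length is a power of $2$;
\item otherwise it has treewidth greater than $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
A free product of finite $p$-groups is residually a finite $p$-group~\cite{Gruenberg}. So it has a finite $p$-quotient $\Gamma$ in which no non-empty reduced word below a prescribed length is trivial. A cycle in a coset graph spells a reduced word equal to $1$, so the girth is as large as we wish.

In the first case the cycles have length twice the order of the group generated by the two subgroups. In the second case the minimum degree is at least $2$, and every path on four vertices contains a vertex of degree at least $3$. Suppressing the vertices of degree $2$ leaves a graph of minimum degree at least $3$ and large girth. Such a graph has a large complete minor~\cite{Thomassen}.
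\end{proof}

\section{The Orbit Basis}

\subsection{Basic Properties}

\begin{lemma}\label{lem:basis}
The functions $\orb(F,\star)$ form a $\Z$-basis of the motif parameters, and the change of basis is computable. Moreover,
\begin{equation}\label{eq:burnside}
\orb(F,\star)=\frac1{|\Aut(F)|}\sum_{\alpha\in\Aut(F)}\hom(F/\alpha,\star).
\end{equation}
\end{lemma}
\begin{proof}
Homomorphisms in the same orbit have the same image subgraph. The number of orbits with a given image depends only on the isomorphism type of that image. If the image has $|V(F)|$ vertices, it is a copy of $F$ and there is exactly one orbit. So $\orb(F,\star)$ equals $\sub(F,\star)$ plus an integer combination of the functions $\sub(H,\star)$, where $H$ ranges over homomorphic images of $F$ with fewer vertices. This system is unitriangular.

Equation~\eqref{eq:burnside} is Burnside's lemma, since a homomorphism is fixed by $\alpha$ if and only if it is constant on the orbits of $\alpha$.
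\end{proof}

In particular, congruent motif parameters have congruent coefficients $b_F$, and hence the same width.

The next lemma is proved by lifting a robber strategy. An argument of this kind is used for a different class of maps in~\cite{Neuen}.

\begin{lemma}\label{lem:tw}
For every $\alpha\in\Aut(F)$ we have $\tw(F/\alpha)\le\tw(F)$.
\end{lemma}
\begin{proof}
A graph has treewidth at most $t$ if and only if $t+1$ cops win the following game~\cite{ST}. In each round the cops move from a vertex set $X$ to an announced set $X'$, and the visible robber must run along a path avoiding $X\cap X'$ to a vertex outside $X'$.

Let $\pi\colon F\to F/\alpha$ be the quotient map. Every path starting at $\pi(v)$ lifts to a path starting at $v$, because $\alpha$ is an automorphism. Suppose that the robber escapes $t+1$ cops in $F/\alpha$. In $F$, she answers the move from $X$ to $X'$ by lifting her answer to the move from $\pi(X)$ to $\pi(X')$. That answer avoids $\pi(X)\cap\pi(X')\supseteq\pi(X\cap X')$ and ends outside $\pi(X')$. So its lift is legal, and she escapes in $F$ as well.
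\end{proof}

Let $g=\sum_Hb_H\orb(H,\star)$ be non-zero. A \emph{leading graph} of $g$ is a graph $F$ with $b_F\neq0$ that has maximum treewidth and, subject to this, the maximum number of vertices.

\begin{lemma}\label{lem:leading}
Let $F$ be a leading graph of $g$, and write $g=\sum_Hr_H\hom(H,\star)$. Then $r_F=b_F/|\Aut(F)|$. Every $H$ with $r_H\ne0$ satisfies either $\tw(H)<\tw(F)$, or $\tw(H)=\tw(F)$ and $|V(H)|\le|V(F)|$.
\end{lemma}
\begin{proof}
By~\eqref{eq:burnside}, every contribution to $r_H$ comes from an isomorphism $H\cong H'/\alpha$ with $b_{H'}\ne0$. Then $\tw(H)\le\tw(H')\le\tw(F)$. If $\tw(H)=\tw(F)$, the choice of $F$ gives $|V(H)|\le|V(H')|\le|V(F)|$. For $H=F$ these inequalities are equalities, so $\alpha$ is the identity and $H'=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
If $w_m(f)\le t$, delete the terms with $b_F\equiv0\bmod m$ and apply~\eqref{eq:burnside} and Lemma~\ref{lem:tw}. Conversely, let $g\equiv f$ be a function as in the theorem. It is a motif parameter. If $g\neq 0$, then by Lemma~\ref{lem:leading} its leading graph occurs in its homomorphism expansion, and so has treewidth at most $t$. Hence $w_m(f)=w_m(g)\le t$.
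\end{proof}

\subsection{Complexity Monotonicity modulo $m$}

The following lemma is a coloured version of the modular Lov\'asz lemma in~\cite{PRSSV}, combined with Lemma~\ref{lem:tw}.

\begin{lemma}\label{lem:separate}
Let $p$ be a prime and let $A$ be an $F$-coloured graph. Suppose that $\hom_F(A,K)\equiv\hom_F(F,K)\bmod p$ for all $F$-coloured graphs $K$. Then either the colouring of $A$ is an isomorphism, or $|V(A)|>|V(F)|$ and $\tw(A)\ge\tw(F)$.
\end{lemma}
\begin{proof}
We use induction on $|V(A)|$. Suppose first that $A$ has a colour-preserving automorphism $\alpha$ of order $p$. Adjacent vertices have different colours, so $A/\alpha$ is an $F$-coloured graph without loops. Counting fixed points of $\alpha$ gives $\hom_F(A,K)\equiv\hom_F(A/\alpha,K)$. By induction and Lemma~\ref{lem:tw},
\[ |V(A)|>|V(A/\alpha)|\ge|V(F)|\quad\text{and}\quad\tw(A)\ge\tw(A/\alpha)\ge\tw(F). \]

Otherwise, by Cauchy's theorem, the number of colour-preserving automorphisms of $A$ is not divisible by $p$. This number counts the vertex-surjective colour-preserving homomorphisms $A\to A$. By inclusion-exclusion over the induced subgraphs $K$ of $A$, it is congruent to the number of vertex-surjective colour-preserving homomorphisms $F\to A$. So such a homomorphism exists. It is then inverse to the colouring of $A$.
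\end{proof}

\begin{proposition}\label{prop:extract}
Let $q$ be a power of a prime $p$, and let $f$ be a motif parameter that does not vanish identically modulo $q$. From $f$ one can compute a graph $F$ with $\tw(F)=w_q(f)$, $F$-coloured graphs $K_1,\dots,K_s$, and integers $x_1,\dots,x_s$ and $b\not\equiv0\bmod q$, such that
\[ \sum_{i=1}^sx_i\,f(G\times K_i)\equiv b\cdot\hom_F(F,G)\mod q \]
for every $F$-coloured graph $G$.
\end{proposition}
\begin{proof}
Obtain $g=\sum_H r_H\hom(H,\star)$ from $f$ by deleting the terms of the orbit expansion whose coefficients are divisible by $q$. Let $F$ be a leading graph of $g$. Let $\mathcal A$ be the finite set of $F$-coloured graphs $(H,c)$ for which $r_H\ne0$ and $c$ is not an isomorphism.

By Lemmas~\ref{lem:leading} and~\ref{lem:separate}, for each $A\in\mathcal A$ there is an $F$-coloured graph $K_A$ with
\[ \hom_F(A,K_A)\not\equiv\hom_F(F,K_A)\mod p . \]
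It can be found by exhaustive search. Using $\times$ as multiplication, with unit $F$, expand the formal product
\[ X=\prod_{A\in\mathcal A}\bigl(K_A-\hom_F(A,K_A)\cdot F\bigr)=\sum_{i=1}^sx_iK_i . \]
Extend $\hom_F$ linearly in its second argument. By~\eqref{eq:product}, we have $\hom_F(A,X)=0$ for all $A\in\mathcal A$, while $u=\hom_F(F,X)$ is not divisible by $p$. Therefore, over the rationals,
\begin{align*}
\sum_ix_i\,g(G\times K_i)&=\sum_Hr_H\sum_{c\in\Hom(H,F)}\hom_F((H,c),G)\cdot\hom_F((H,c),X)\\
&=r_F\cdot|\Aut(F)|\cdot u\cdot\hom_F(F,G)\;=\;b_F\,u\cdot\hom_F(F,G).
\end{align*}
Here we used that the only surviving pairs $(H,c)$ are the $|\Aut(F)|$ pairs with $H=F$ and $c$ an automorphism. Each of them is isomorphic to $F$ as a coloured graph. Since $f\equiv g\bmod q$, we can take $b=b_Fu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the algorithm, compute the orbit expansion and discard the coefficients divisible by $m$. Evaluate the remaining terms exactly, using~\eqref{eq:burnside}, Lemma~\ref{lem:tw} and Fact~\ref{fact:dp}.

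If $w_m$ is unbounded on $\mathcal F$, then so is $w_q$ for some prime power $q=p^e$ dividing $m$. The graphs $F$ that Proposition~\ref{prop:extract} assigns to the members of $\mathcal F$ form a recursively enumerable class of unbounded treewidth. Given such an $F$ and an $F$-coloured graph $G$, search for a corresponding $f\in\mathcal F$ and query $f(G\times K_i)$ for all $i$. This yields $b\cdot\hom_F(F,G)\bmod q$. As $q$ does not divide $b$, it determines $\hom_F(F,G)\bmod p$. Hardness follows from Fact~\ref{fact:hard}.
\end{proof}

For the applications we identify some of the coefficients.

\begin{lemma}\label{lem:indicator}
Let $F$ have $k$ edges and no isolated vertices. The coefficient of $\orb(F,\star)$ in $f_{\Phi,k}$ is $a(\Phi,F)$.
\end{lemma}
\begin{proof}
Let $b_H$ and $r_H$ be the coefficients of $f_{\Phi,k}$ in the orbit basis and in the homomorphism basis. By the proof of Lemma~\ref{lem:basis}, every $H$ with $b_H\ne0$ has at most $k$ edges and no isolated vertices. If $H/\alpha\cong F$ for such an $H$, then the quotient map is injective on edges, so $\alpha$ fixes every edge. It reverses none, because $F$ has no loops. Hence $\alpha$ is the identity, and $b_F=|\Aut(F)|\cdot r_F$.

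For a $k$-edge graph $H$ without isolated vertices, consider the edge-bijective homomorphisms $H\to F$. Each determines a partition $\rho$ with $H/\rho\cong F$ and a fracture $\sigma$ with $F\fr\sigma\cong H$. The weight of $\rho$ in~\eqref{eq:lovasz} equals $\mu(\sigma)$. Each such $\rho$ arises $|\Aut(F)|$ times, and each such $\sigma$ arises $|\Aut(H)|$ times. So~\eqref{eq:lovasz} gives $|\Aut(F)|\cdot r_F=a(\Phi,F)$.
\end{proof}

\section{Counting Forests and Cacti modulo 2}

In this section we prove Theorem~\ref{thm:algo}. Fix a graph $G$ with adjacency matrix $A$ and diagonal degree matrix $D=\mathrm{diag}(d_v)$. Let $T$ be the matrix whose entry $T_{uv}$ is the number of triangles containing the edge $uv$, and is $0$ if $uv$ is not an edge. Put $\delta=0$ for forests and $\delta=1$ for triangular cacti. Let $Z(y)$ be the generating polynomial of these subgraphs of $G$ by number of edges.

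\begin{proposition}\label{prop:det}
$Z(y^2)\equiv\det\bigl(I+y^2D+(y+y^2)A+\delta y^3T\bigr)\mod2$.
\end{proposition}

The elements $q_U$ in the proof are the commuting parts, reduced modulo $2$, of the Grassmann elements used by Caracciolo, Sokal and Sportiello~\cite{CSS} for hyperforests. For forests, the expansion~\eqref{eq:dimer} can also be deduced from the pseudoforest identity of Bencs and Csikv\'ari~\cite{BC}. A Pfaffian formula for spanning hypertrees is due to Masbaum and Vaintrob~\cite{MV}.

\begin{proof}
We work over $\mathbb F_2[y]$, with commuting variables $x_v$, $v\in V(G)$, subject to $x_v^2=0$. For a vertex set $U$ let $x_U=\prod_{v\in U}x_v$, and for non-empty $U$ let
\[ q_U=\sum_{v\in U}x_{U\setminus v}+(|U|-1)\,x_U . \]
If $U\cap W=\{z\}$, then $x_{U\setminus z}$ and $x_{W\setminus z}$ are the only monomials of $q_U$ and $q_W$ that avoid $x_z$. Multiplying out gives $q_Uq_W=q_{U\cup W}$. If $U\cap W=\{z,z'\}$, then
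\[ q_Uq_W=x_{U\setminus z}x_{W\setminus z'}+x_{U\setminus z'}x_{W\setminus z}=2x_{U\cup W}=0 . \]
If $|U\cap W|\ge3$, all products of monomials vanish.

Let $\varepsilon$ be the $\mathbb F_2[y]$-linear map that sends every $x_U$, including $x_\emptyset=1$, to $1$. Then $\varepsilon(q_U)=2|U|-1=1$, and $\varepsilon$ is multiplicative on factors in disjoint variables. Call a family $\mathcal S$ of vertex sets a hyperforest if its vertex-set incidence graph is acyclic. Multiplying in one factor at a time, we see that $\varepsilon(\prod_{U\in\mathcal S}q_U)$ is $1$ if $\mathcal S$ is a hyperforest and $0$ otherwise. Via their blocks, the triangular cacti in $G$ correspond bijectively to the hyperforests of edges and triangles of $G$. Hence
\[ Z(y)=\varepsilon\Bigl(\prod_{\text{edges }U}(1+yq_U)\prod_{\text{triangles }U}(1+\delta y^3q_U)\Bigr). \]
The factors split as
\begin{align*}
1+yq_{uv}&=(1+yx_u)(1+yx_v)\bigl(1+(y+y^2)x_ux_v\bigr),\\
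1+y^3q_{uvw}&=(1+y^3x_ux_v)(1+y^3x_ux_w)(1+y^3x_vx_w).
\end{align*}
Collect the factors belonging to each vertex and to each edge, and apply $\varepsilon$. This gives
\begin{equation}\label{eq:dimer}
Z(y)=\sum_{M\text{ matching of }G}\ \prod_{uv\in M}(y+y^2+\delta T_{uv}y^3)\prod_{v\notin V(M)}(1+d_vy).
\end{equation}
In the determinant of a symmetric matrix over $\mathbb F_2[y]$, each permutation cancels with its inverse, so only involutions survive. For the matrix in the statement, their contributions are the squares of the terms of~\eqref{eq:dimer}. Finally, $Z(y)^2=Z(y^2)$ over $\mathbb F_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The determinant can be computed in polynomial time, and we return the coefficient of $y^{2k}$.

Over $\Z$, this coefficient is an integer-valued function of $G$. Since $\det=\exp\circ\operatorname{tr}\circ\log$, it is a fixed rational polynomial in traces of non-empty words in $A$, $D$ and $T$. Each such trace is zero or counts the homomorphisms from a graph of the following kind: a cycle, an edge or a vertex, with pendant edges added and with triangles added on its edges. These graphs and their disjoint unions have treewidth at most $2$. Now apply Theorem~\ref{thm:lift}.
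\end{proof}

\section{Lower Bounds for Hereditary Properties}

Fix a prime $p$ and a hereditary property $\Phi$. In this section all congruences are modulo $p$, and graphs have no isolated vertices unless stated otherwise. Call a graph \emph{good} if it satisfies $\Phi$, and \emph{bad} otherwise. A graph with a bad induced subgraph is bad.

We call $\Phi$ \emph{tame} if there is a $t\ge3$ such that $a(\Phi,F)\equiv0$ whenever $\tw(F)>t$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:indicator}, the problem $\#_p\ES(\Phi)$ is $\MW p$-hard if $\Phi$ is computable and not tame. It therefore suffices to determine the tame properties. \emph{From now on, $\Phi$ is tame with bound $t$.}

\subsection{Descent to Forests}

\begin{lemma}\label{lem:matchings}
If $\Phi$ has unbounded matching number, then all matchings are good.
\end{lemma}
\begin{proof}
We use a standard consequence of Ramsey's theorem (see~\cite{CM}): a graph with a sufficiently large matching contains $K_s$, $K_{s,s}$ or an $s$-edge matching as an induced subgraph.

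Suppose that some matching is bad. Then for arbitrarily large $s$ there is a good graph $H\in\{K_s,K_{s,s}\}$. Let $\sigma$ be a minimal fracture for which $F=H\fr\sigma$ is good. Then $a(\Phi,F)=1$. The graph $F$ has at least $\binom s2$ edges and maximum degree at most $s$, so it has a matching of size at least $(s-1)/4$. Being good, it has no large induced matching. For large $s$ it therefore contains $K_{t+2}$ or $K_{t+1,t+1}$, which contradicts tameness.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{lem:descent}
Let a $p$-group act on a bad graph $F$, preserving a set $R\subseteq V(F)$. Then there is an invariant fracture $\sigma$ fixing $R$ such that $F\fr\sigma$ is bad and $\tw((F\fr\sigma)-R)\le t$.
\end{lemma}
\begin{proof}
Let $\sigma$ be minimal among the invariant fractures fixing $R$ for which $F'=F\fr\sigma$ is bad. Suppose that $\tw(F'-R)>t$. Every graph on the right-hand side of~\eqref{eq:partial}, applied to $F'$, contains $F'-R$. So $a_R(\Phi,F')\equiv0$.

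On the other hand, some vertex of $F'$ outside $R$ has degree at least $2$. Thus the weights $\mu(\tau)$ of the fractures $\tau$ of $F'$ fixing $R$ sum to zero, and
\[ a_R(\Phi,F')=\sum_{\tau\text{ fixes }R}\mu(\tau)\bigl(\Phi(F'\fr\tau)-1\bigr). \]
By minimality, the only invariant fracture with a non-zero term is $\top$. Hence $a_R(\Phi,F')\equiv-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bipartite}
If some graph is bad, then some bipartite graph is bad.
\end{lemma}
\begin{proof}
Let $H$ be bad and let $N>t$ be a power of $p$. Obtain $F$ by replacing each vertex $v$ by an independent set $C_v$ of size $N$, and each edge by a biclique. Then $F$ contains $H$ as an induced subgraph, so it is bad. The group $\prod_v\Z_N$ acts on $F$, with the $v$-th factor rotating $C_v$. Lemma~\ref{lem:descent}, with $R=\emptyset$, gives an invariant $\sigma$ such that $F\fr\sigma$ is bad and has treewidth at most $t$. We show that $F\fr\sigma$ is bipartite.

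Call a piece \emph{mixed} if it is incident with edges from two different bicliques. Suppose that a mixed piece of $x\in C_u$ has an edge to $C_v$ and an edge to $C_w$, where $w\ne v$. The $v$-th factor fixes $x$ and the second edge, so the piece has all $N$ edges from $x$ to $C_v$. By invariance, the same then holds for every vertex of $C_u$. If both sides of the biclique of $uv$ met mixed pieces, then $F\fr\sigma$ would contain $K_{N,N}$, which is impossible.

So for each edge of $H$ we can choose a side of its biclique at which the edges of that biclique meet no mixed piece. Let $Y$ consist of the non-mixed pieces that lie on the chosen side of their biclique. Every edge of $F\fr\sigma$ has exactly one end in $Y$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Suppose that some graph is bad, and let $g\ge3$. Then there is a bad graph each of whose components is a tree or, only if $p=2$, a cycle whose length is a power of $2$ and at least $g$.
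\end{lemma}
\begin{proof}
A \emph{crown} is a cycle whose length is a power of $2$ and at least $g$, with any number of pendant leaves attached to every second vertex. We first describe how to eliminate one vertex.

\medskip\noindent\emph{The elimination step.}
Let $H$ be bad, let $X\subseteq V(H)$ be independent, and let $x\in X$ have neighbours $y_1,\dots,y_r$. Assume that the $y_i$ lie in distinct components $T_i$ of $H-X$. Assume also that each $T_i$ is a tree in which only $y_i$ has neighbours in $X$.

Take cyclic groups $B_1,\dots,B_r$ of order $p^2$, and a group $\Gamma$ as in Lemma~\ref{lem:coset}. Build a graph $F$ from $H$ as follows.
\begin{itemize}
\item Replace $T_i$ by one copy for each coset $\gamma B_i$. Each copy is joined to $X\setminus\{x\}$ as $T_i$ was.
\item Replace $x$ by vertices $x_\gamma$, $\gamma\in\Gamma$. For each $i$, join $x_\gamma$ to the copy of $y_i$ indexed by $\gamma B_i$.
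\end{itemize}
Call the edges at the vertices $x_\gamma$ \emph{new} and all other edges \emph{old}. The graph $F$ contains $H$ as an induced subgraph, and $\Gamma$ acts on it by left multiplication. Let $R$ contain all vertices other than the $x_\gamma$ and the copies of the $y_i$. Let $\sigma$ be given by Lemma~\ref{lem:descent}, and put $H'=F\fr\sigma$.

By invariance, $\sigma$ splits all $x_\gamma$ according to the same partition of $\{1,\dots,r\}$. At the copies of $y_i$, it groups the new edges according to the cosets of a subgroup $B_i'\le B_i$. The stabiliser of such a copy fixes its old edges and is transitive on its new edges. So if $B_i'\ne B_i$, no piece of it has both old and new edges. In particular, if $B_i'$ is trivial, the corresponding new edges end in leaves.

Consider a block $S$ of the partition, and let $S^*=\{i\in S:B_i'\ne1\}$. If $|S^*|\le1$, each piece of an $x_\gamma$ belonging to $S$ has at most one neighbour that is not a leaf. If $|S^*|\ge2$, then $H'-R$ contains the coset graph of the groups $B_i'$, $i\in S^*$. As $\tw(H'-R)\le t$, Lemma~\ref{lem:coset} shows that $p=2$, that $|S^*|=2$, and that both groups have order $2$. They are proper subgroups, so the pieces belonging to $S$ lie in components that are crowns, with $|S|-2$ leaves at every second vertex.

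In summary, the bad graph $H'$ arises from the old edges of $F$ by splitting the copies of the $y_i$, attaching pendant trees, and adding components. The added components are trees or, for $p=2$, crowns with at most $r-2$ leaves per vertex.

\medskip\noindent\emph{Iteration.}
By Lemma~\ref{lem:bipartite} we may start with a bad bipartite graph $H$. Let $X$ be one of its sides. The following invariant holds: every component of $H-X$ is a tree with at most one vertex adjacent to $X$, or $p=2$ and it is a crown that is a component of $H$. It allows us to eliminate any $x\in X$. It is preserved for $H'$ and $X\setminus\{x\}$, because distinct pieces of a vertex of a tree lie in distinct components of the fractured tree. After $|X|$ steps, all components are trees or crowns.

It remains to remove the crowns that have leaves. For such a crown, let $X$ consist of every second vertex of its cycle, chosen so that no vertex of $X$ carries leaves. Eliminate one $x\in X$. The old edges coming from this crown form a tree, and the other components are not changed. Since $r=2$, the new crowns have no leaves. We repeat this for each crown with leaves.
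\end{proof}

\begin{lemma}\label{lem:forests}
Suppose that all matchings are good. If $p=2$, suppose in addition that $\Phi$ is additive and that only finitely many of the cycles $C_{2^j}$ are bad. Then all graphs are good.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be cyclic groups of order $N=p^j$, and let $\Gamma$ be as in Lemma~\ref{lem:coset} for a large $g$. For $A'\le A$ and $B'\le B$, let $F(A',B')$ be the bipartite graph on the cosets of $A'$ and of $B'$ that has one edge $\{\gamma A',\gamma B'\}$ for each $\gamma\in\Gamma$. The coset graph of $A'$ and $B'$ is a subdivision of it. The invariant fractures of $F=F(A,B)$ yield precisely the graphs $F(A',B')$.

Put $\alpha(A',B')=a(\Phi,F(A',B'))$. By tameness, $\alpha(A',B')\equiv0$ if both subgroups are non-trivial, unless both have order $2$. Applying~\eqref{eq:inv} to $F$, $F(A,1)$, $F(1,B)$ and $F(1,1)$, we obtain
\[ \Phi(F)\equiv\Phi(F(A,1))+\Phi(F(1,B))-\Phi(F(1,1))+\alpha_0 . \]
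Here $\alpha_0=0$ for odd $p$. For $p=2$ we have $\alpha_0=\alpha(A_2,B_2)$, where $A_2$ and $B_2$ are the subgroups of order $2$. The graphs $F(A,1)$ and $F(1,B)$ are isomorphic unions of stars, and $F(1,1)$ is a matching.

For odd $p$ it follows that $\Phi(F)\equiv\pm1$, so $F$ is good. For $p=2$, the graph $F(A_2,B_2)$ is a union of long cycles whose length is a power of $2$, and is therefore good. Thus $\alpha_0\equiv1-2\Phi(F(A_2,1))+1\equiv0$, and again $F$ is good.

The graph $F$ is $N$-regular of girth at least $g/2$. If $N$ and $g$ are large, it contains any given forest as an induced subgraph. So all forests are good. By Lemma~\ref{lem:eliminate}, no graph is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
If $\Phi$ is trivially true, the answer is $\binom{|E(G)|}k$. If $\Phi$ has bounded matching number, even the exact problem is fixed-parameter tractable~\cite{RSW}. In all other cases, Lemmas~\ref{lem:matchings} and~\ref{lem:forests} show that $\Phi$ is not tame.
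\end{proof}

\subsection{The Classification modulo 2}

Now let $p=2$, and let the tame property $\Phi$ be additive and true for $K_2$. Then $\Phi(H+H')=\Phi(H)\Phi(H')$, and all matchings are good. The weight $\mu(\sigma)$ is odd if and only if $\sigma$ has at most two blocks at each vertex. We call such a fracture \emph{binary}. Thus $a(\Phi,F)$ is congruent to the number of binary fractures $\sigma$ for which $F\fr\sigma$ is good.

\begin{lemma}\label{lem:wedge}
If the wedge is bad, then only matchings are good.
\end{lemma}
\begin{proof}
All good graphs are disjoint unions of cliques, so it suffices to show that the triangle is bad. Suppose that it is good. Let $F$ be the line graph of a triangle-free cubic graph of large treewidth. Then $F$ has large treewidth, since replacing edges by their ends turns a tree decomposition of $F$ into one of the cubic graph.

The graph $F$ is $4$-regular and contains no $K_4$, and each of its edges lies in exactly one triangle. In a good binary fracture, every vertex must therefore be split into two blocks of size two, each belonging to a triangle. There is exactly one such fracture, and it is good. So $a(\Phi,F)\equiv1$, a contradiction.
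\end{proof}

In view of Lemmas~\ref{lem:forests} and~\ref{lem:wedge}, we assume from now on:
\begin{equation}\label{eq:assume}
\text{the wedge is good, and infinitely many of the cycles }C_{2^j}\text{ are bad.}
\end{equation}

\paragraph{Gluing along a torus.}
Let $Q$ be a graph with a set $\Lambda$ of pairwise non-adjacent leaves, called \emph{terminals}, at least three of which lie in one component. Let $n\ge2$ be a power of $2$. Take a copy $Q_{z,i}$ of $Q$ for each $z\in\Z_n^\Lambda$ and $i\in\{0,1\}$. Let $e_\lambda$ denote the unit vectors.

For a fracture $\sigma$ of $Q$ and a set $M\subseteq\Lambda$ of \emph{marked} terminals, define $Q_n(\sigma,M)$ as follows. Apply $\sigma$ to every copy. Then, for all $z$ and all $\lambda\in M$, identify the terminal $\lambda$ of $Q_{z,0}$ with the terminal $\lambda$ of $Q_{z+e_\lambda,1}$. There are two possibilities.
\begin{enumerate}
\item[(G1)] Two marked terminals $\lambda,\lambda'$ lie in one component of $Q\fr\sigma$, at distance $d$. Then $Q_n(\sigma,M)$ has an induced cycle of length $2dn$. It follows a shortest path between $\lambda$ and $\lambda'$ through $2n$ copies.
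\item[(G2)] Every component of $Q\fr\sigma$ has at most one marked terminal. Then $Q_n(\sigma,M)$ consists of copies of the unmarked components and of \emph{doubles} of the marked ones. A double is a pair of copies identified at the marked terminal.
\end{enumerate}
In particular, $\Phi(Q_n(\sigma,\emptyset))=\Phi(Q\fr\sigma)$.

\begin{lemma}\label{lem:glue}
Let a $2$-group $\Delta$ act on $Q$, preserving $\Lambda$. For all sufficiently large powers of two $n$,
\begin{equation}\label{eq:glue}
\sum_{\sigma,M}\Phi(Q_n(\sigma,M))\equiv0,
\end{equation}
where $\sigma$ ranges over the $\Delta$-invariant binary fractures of $Q$, and $M$ over the $\Delta$-invariant subsets of $\Lambda$.
\end{lemma}
\begin{proof}
Let $F=Q_n(\top,\Lambda)$. Three terminals in one component give $F$ an $n\times n$ toroidal hexagonal grid as a minor. So $\tw(F)>t$ for large $n$.

The following maps are automorphisms of $F$: the translations of $z$; the involution exchanging $Q_{z,0}$ with $Q_{-z,1}$; and the elements of $\Delta$, acting simultaneously inside the copies and on the coordinates of $z$. Together they generate a $2$-group that is transitive on the copies, with stabiliser acting on $Q_{0,0}$ as $\Delta$. An invariant fracture of $F$ is determined by an invariant fracture of one copy and by the invariant set of terminals that remain identified. Hence the sum in~\eqref{eq:glue} is congruent to $a(\Phi,F)$.
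\end{proof}

\paragraph{Attaching edges and triangles.}
Let $J$ be the wedge rooted at its centre, or a rooted triangle. Let $H$ be a graph with a distinguished vertex $u$, which is allowed to be isolated. Obtain $H\circ J$ by attaching two copies of $J$ with their roots at $u$. Let $R=\{v_0,v_1,v_2,v_3\}$ be the set of new vertices, numbered so that $v_i$ and $v_{i+2}$ lie in the same copy of $J$. The group $\Z_4$ acts on $H\circ J$ by rotating $R$ and fixing $H$.

An invariant fracture either keeps the four edges $uv_i$ in one block, or separates them from the edges of $H$ and splits them into opposite pairs or into singletons. Indeed, a block containing an edge of $H$ is itself invariant. In a binary fracture, $uv_i$ and $uv_{i+2}$ therefore share a block.

\begin{lemma}\label{lem:attach}
Suppose that $J$ is good and that $a_R(\Phi,H\circ J)\equiv0$ for all $H$ and $u$. Then $\Phi(H\circ J)=\Phi(H)$ whenever $u$ is not isolated.
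\end{lemma}
\begin{proof}
Let $\sigma_0$ be the fracture that splits $H\circ J$ into $H+J+J$. Consider an invariant fracture $\tau$ fixing $R$. Either $\tau\le\sigma_0$, or $\tau$ keeps the four edges $uv_i$ together. In the second case the fractured graph has the form $H'\circ J$, and its term in~\eqref{eq:inv} vanishes. So~\eqref{eq:inv}, applied to $\top$ and to $\sigma_0$, gives $\Phi(H\circ J)\equiv\Phi(H+J+J)=\Phi(H)$.
\end{proof}

\begin{lemma}\label{lem:pendant}
Attaching a pendant edge to a graph does not change the value of $\Phi$. In particular, all forests are good.
\end{lemma}
\begin{proof}
Let $J$ be the wedge. Apply Lemma~\ref{lem:glue} to $Q=H\circ J$ with $\Lambda=R$ and $\Delta=\Z_4$. By~\eqref{eq:assume} we can choose $n$ such that $C_{4n}$ is bad. The terms with $M=\Lambda$ then vanish by (G1). The remaining terms sum to $a(\Phi,Q)$, which equals $a_R(\Phi,Q)$ since $R$ consists of leaves.

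Lemma~\ref{lem:attach} now gives $\Phi(H\circ J)=\Phi(H)$. The graph $H$ with one pendant edge at $u$ lies between $H$ and $H\circ J$ in the induced subgraph order, so it has the same value.
\end{proof}

\begin{lemma}\label{lem:cycles}
For every $D$ there are arbitrarily large powers of two $n$ such that $C_{2dn}$ is bad for all $1\le d\le D$.
\end{lemma}
\begin{proof}
Let $L>D$ be a power of $2$. By~\eqref{eq:assume}, there are arbitrarily large powers of two $n'$ such that $C_{2Ln'}$ is bad. For $d\le D$, let $Q$ consist of three paths of lengths $L-d$, $d$, $d$ with a common end. Let $\lambda_1,\lambda_2,\lambda_3$ be their other ends, taken as terminals. Apply Lemma~\ref{lem:glue} with $n'$ and the trivial group.

If $\sigma\ne\top$, then some component of $Q\fr\sigma$ is a path containing exactly one terminal. Marking or unmarking this terminal only exchanges paths for paths, so the terms for $\sigma$ cancel in pairs.

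Now let $\sigma=\top$. The four sets $M$ of size at most one give forests, which contribute $4\equiv0$. The three sets containing $\lambda_1$ and another terminal give bad graphs by (G1). The last set $\{\lambda_2,\lambda_3\}$ gives cycles of length $4dn'$ with pendant paths. By~\eqref{eq:glue} and Lemma~\ref{lem:pendant}, the cycle $C_{4dn'}$ is bad. So we can take $n=2n'$.
\end{proof}

\begin{lemma}\label{lem:cacti}
If the triangle is good, then all triangular cacti are good.
\end{lemma}
\begin{proof}
Let $J$ be the triangle. Obtain $Q$ from $H\circ J$ by attaching a terminal $\lambda_i$ to each $v_i$. Apply Lemma~\ref{lem:glue} with $\Delta=\Z_4$, and with $n$ as in Lemma~\ref{lem:cycles} for $D=4$. An invariant binary fracture treats all $v_i$ alike, in one of four ways:
\begin{enumerate}
\item[(a)] it does not split $v_i$;
\item[(b)] it splits off the edge $v_i\lambda_i$;
\item[(c)] it splits off the edge $v_iv_{i+2}$;
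\item[(d)] it splits off the edge $v_iu$.
\end{enumerate}
In case (b), the terms for $M=\emptyset$ and $M=\Lambda$ cancel, because $K_2$ and the wedge are both good. In the other cases, $\lambda_i$ and $\lambda_{i+2}$ have distance at most $4$ in $Q\fr\sigma$, so only $M=\emptyset$ contributes.

For a fixed fracture at the vertices of $H$, the graphs in cases (c) and (d) differ only by pendant trees and tree components. By Lemma~\ref{lem:pendant}, these two cases cancel. The terms of case (a) sum to $a_R(\Phi,H\circ J)$, again by Lemma~\ref{lem:pendant}. So this number is even.

By Lemma~\ref{lem:attach} and heredity, attaching a triangle at a vertex preserves goodness. Every connected triangular cactus is built from an edge or a triangle by attaching edges and triangles.
\end{proof}

\paragraph{Excluding all other graphs.}

\begin{lemma}\label{lem:nothingelse}
Every good graph is a triangular cactus.
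\end{lemma}
\begin{proof}
Let $\mathcal L$ consist of the diamond, $K_4$, and the cycles of length at least $4$. A graph that is not a triangular cactus has an induced subgraph in $\mathcal L$. To see this, take a shortest cycle of length at least $4$; if it has a chord, then its length is $4$.

Suppose that some member of $\mathcal L$ is good, and let $Q_0$ be one with the fewest edges. It has an automorphism that permutes four of its vertices as two transpositions. For a cycle, take a reflection and four consecutive vertices. Obtain $Q$ by attaching a terminal to each of these four vertices.

Let $\Psi$ be the property of being a triangular cactus. It is hereditary and additive, and it is tame by Theorem~\ref{thm:algo} and Lemma~\ref{lem:indicator}. So Lemma~\ref{lem:glue} applies to both $\Phi$ and $\Psi$. With the trivial group, and with $n$ as in Lemma~\ref{lem:cycles} for $D=|V(Q)|$, we get
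\begin{equation}\label{eq:compare}
\sum_{\sigma,M}(\Phi-\Psi)(Q_n(\sigma,M))\equiv0 .
\end{equation}
In case (G1) both properties fail. We evaluate the other terms according to $\sigma$.

First suppose that $\sigma$ separates two edges of $Q_0$, and let $Y=Q_n(\sigma,M)$ be as in (G2). Since $Q_0$ has maximum degree at most $3$, the resulting fracture of $Q_0$ has a leaf. So every $2$-connected subgraph of $Y$ has fewer edges than $Q_0$. If $Y$ is not a triangular cactus, it is therefore bad by the choice of $Q_0$. If $Y$ is a triangular cactus, it is good: either $Q_0$ is a cycle and $Y$ is a forest, or the triangle is good and Lemma~\ref{lem:cacti} applies. In both cases the term vanishes.

Next suppose that $\sigma\ne\top$ leaves $Q_0$ intact. Then the edge at some terminal is a component of $Q\fr\sigma$. Marking and unmarking this terminal cancels the terms for $\sigma$ in pairs.

Finally, let $\sigma=\top$. Then $\Psi$ vanishes, and only sets with $|M|\le1$ can contribute. The empty set contributes $\Phi(Q)=1$, by Lemma~\ref{lem:pendant}. The four singletons give two pairs of isomorphic graphs. So the sum in~\eqref{eq:compare} is odd, a contradiction.
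\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Polynomial-time algorithms exist for all graphs trivially, for matchings by~\cite{CDH}, and for forests and triangular cacti by Theorem~\ref{thm:algo}.

It remains to show that every tame $\Phi$ is one of these four properties. If only finitely many $C_{2^j}$ are bad, then all graphs are good by Lemma~\ref{lem:forests}. If the wedge is bad, then the good graphs are the matchings by Lemma~\ref{lem:wedge}. Otherwise~\eqref{eq:assume} holds. By Lemmas~\ref{lem:pendant}, \ref{lem:cacti} and~\ref{lem:nothingelse}, the good graphs are then the triangular cacti if the triangle is good, and the forests if it is bad.
\end{proof}

\begin{corollary}\label{cor:bases}
Counting the bases of a linear matroid modulo $2$, parameterized by the rank, is $\MW2$-hard. This holds for matroids given by a matrix over $\mathbb F_3(X)$.
\end{corollary}
\begin{proof}
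Consider the unsigned vertex-edge incidence matrix of $G$ over $\mathbb F_3$. A set of columns is independent if and only if each component of the corresponding subgraph is a tree or has exactly one cycle, of odd length. This property is additive and hereditary. It holds for $C_5$ and fails for $C_4$, so it is hard by Theorem~\ref{thm:two}.

If the matrix has rank less than $k$, there are no independent sets of size $k$. Otherwise they are the bases of the $k$-truncation. As in~\cite{PRSSV}, we use that a representation of the truncation over $\mathbb F_3(X)$ can be computed in deterministic polynomial time~\cite{LMPS}.
\end{proof}

\end{document}
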